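# An elementary proof of the Hadwiger theorem on convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hadwiger theorem on convex functions of Colesanti, Ludwig and Mussnig, in the stronger form due to Knoerr. It covers the existence of the functional intrinsic volumes, their principal value representation, the classification, and the topological isomorphism. No theorem about valuations is assumed. The classification follows from an identity for difference operators, and existence follows from the divergence theorem on a ball.

## 1. Introduction

Let $n\ge2$. Let $\mathcal C$ be the space of convex functions $\mathbb R^n\to\mathbb R$ with locally uniform convergence, which here coincides with epi-convergence. Write $B_r$ for the closed ball of radius $r$ about $0$, and put $\omega_n=\operatorname{vol}B_1$ and $\|f\|_r=\sup_{B_r}|f|$.

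Let $\mathcal V$ be the space of continuous maps $\mu:\mathcal C\to\mathbb R$ such that
$$\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g),\qquad \mu(f+a)=\mu(f)$$
whenever $f,g,f\wedge g\in\mathcal C$ and $a$ is affine. These are the continuous, dually epi-translation invariant valuations. The space $\mathcal V$ carries the topology of uniform convergence on compact subsets of $\mathcal C$. The subspace $\mathcal V_k$ consists of those $\mu$ with $\mu(tf)=t^k\mu(f)$ for $t\ge0$.

We call $\mu$ *invariant* if $\mu(f\circ\vartheta)=\mu(f)$ for all $\vartheta\in\mathrm{SO}(n)$. We call it *supported in $B_R$* if $\mu(f)=\mu(g)$ whenever $f=g$ on a neighbourhood of $B_R$. This is the usual notion of support [10, Proposition 6.3].

Let $[A]_k$ be the $k$th elementary symmetric function of the eigenvalues of $A$. The Hessian measure $\Phi_k(f)$ is the weakly continuous extension of $[D^2f]_k\,dx$ to all $f\in\mathcal C$. We construct it in Lemma 4.

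Let $1\le k\le n-1$ and $m=n-k$. For a continuous function $\zeta$ on $(0,\infty)$ with bounded support, put
$$\rho(t)=m\int_t^\infty s^{m-1}\zeta(s)\,ds,\qquad \alpha(t)=t^m\zeta(t)+\rho(t).\tag{1}$$
The space $D^n_k$ consists of those $\zeta$ for which, as $t\to0$, $t^m\zeta(t)\to0$ and $\rho(t)$ has a finite limit. Its norm is $\|\zeta\|=\|\rho\|_\infty+\|\alpha\|_\infty$. The subspace $D^n_{k,R}$ consists of the $\zeta$ that vanish on $(R,\infty)$.

**Theorem.** *Let $1\le k\le n-1$.*

**(a)** *For $\zeta\in D^n_k$, the limit*
$$V_\zeta(f)=\lim_{\varepsilon\to0}\int_{|x|>\varepsilon}\zeta(|x|)\,d\Phi_k(f,x)$$
*exists uniformly on compact subsets of $\mathcal C$ and defines an invariant element of $\mathcal V_k$. It is the only element of $\mathcal V$ that equals $\int\zeta(|x|)[D^2f]_k\,dx$ for all $f\in\mathcal C\cap C^2$.*

**(b)** *Every invariant $\mu\in\mathcal V_k$ equals $V_\zeta$ for a unique $\zeta\in D^n_k$.*

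**(c)** *For every $R>0$, the map $\zeta\mapsto V_\zeta$ is a topological isomorphism from $D^n_{k,R}$ onto the space of invariant elements of $\mathcal V_k$ supported in $B_R$. It is the only continuous extension of $\zeta\mapsto\int\zeta(|x|)\,d\Phi_k(\cdot,x)$ from $C_c([0,\infty))\cap D^n_{k,R}$.*

**(d)** *Every invariant $\mu\in\mathcal V$ is a sum of invariant elements of $\mathcal V_0,\dots,\mathcal V_n$. The elements of $\mathcal V_0$ are the constants. The invariant elements of $\mathcal V_n$ are the functionals $\int\alpha(|x|)\,d\Phi_n(\cdot,x)$, with $\alpha\in C_c([0,\infty))$ unique.*

### Previous proofs

Existence and classification are due to Colesanti, Ludwig and Mussnig [4]. The principal value formula and part (c) are due to Knoerr [9, Theorems 1.4 and 1.5]. I know of four routes to the classification.

* The original proof [4] follows the outline of Hadwiger's proof for convex bodies.
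* The proof in [7] uses Klain's volume theorem [13], a functional Klain–Schneider theorem, smooth valuations and Cauchy–Kubota formulas.
* The proof in [9] uses differential cycles, invariant differential forms, the density of smooth valuations and Goodey–Weil distributions.
* Knoerr [11] deduces it from his classification of zonal valuations on convex bodies. Brauner, Hofstätter and Ortega-Moreno [2] shortened the proof of the latter, using a zonal Klain–Schneider theorem and approximation by smooth valuations.

These routes also rely on a homogeneous decomposition theorem, such as [3]. Further existence proofs use integral geometry [5] and mixed Monge–Ampère measures [6].

### What is new

The theorem is known, and the contribution is the proof. It assumes none of the results just listed, not even the homogeneous decomposition. Beyond basic convexity, calculus and measure theory, it uses only the Weierstrass approximation theorem and the injectivity of the Fourier transform.

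The main observation is Lemma 1: products of difference operators along the hinges $a^+=\max(a,0)$ transform like the absolute value of a determinant. This gives polynomiality. It also encodes an invariant homogeneous valuation in a single function of one variable, so there is no induction on dimension and no smoothing of valuations. All the analytic assertions then follow from the monotonicity of $r^{k-n}\Phi_k(f,B_r)$.

Several ingredients are borrowed.

* The test functions $u_t$ below and the transform (1) come from [4, 5]. The reduction of the classification to Proposition 3 is pointed out in [7] and used in [9].
* Sums of hinges are analogues of zonotopes, used as in [7, 13]. That convex polynomials determine a valuation is proved differently in [12].
* Linearising at $|x|^2/2$ parallels Wannerer's reduction to degree one in [11], which there rests on a hard Lefschetz theorem.
* The monotonicity formula is of Lelong type; compare [1]. The integral $W_\alpha$ in Section 5 is a radial form of the representation in [6].

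## 2. Hinges

The letters $a,b,a_j$ denote affine functions. If $\mu\in\mathcal V$ and $g\in\mathcal C$, then $\mu(\cdot+g)\in\mathcal V$. Hence
$$(\Delta_a\mu)(f)=\mu(f+a^+)-\mu(f)$$
defines commuting linear operators on $\mathcal V$. Clearly $\Delta_a=0$ if $a$ is constant.

**Lemma 1.** *If $a_i'=\sum_jA_{ij}a_j$ with $A\in\mathrm{GL}(N,\mathbb R)$, then*
$$\Delta_{a_1'}\cdots\Delta_{a_N'}=|\det A|\;\Delta_{a_1}\cdots\Delta_{a_N}.$$
*In particular, $\Delta_{a_1}\cdots\Delta_{a_N}=0$ if the gradients of the $a_j$ are linearly dependent.*

*Proof.* The group $\mathrm{GL}(N,\mathbb R)$ is generated by rescaling a row and adding one row to another. So it suffices to prove $\Delta_{ta}=|t|\Delta_a$ and $\Delta_a\Delta_b=\Delta_a\Delta_{a+b}$.

Since $(-a)^+=a^+-a$, we have $\Delta_{-a}=\Delta_a$. For $s,t\ge0$, the functions $f+sa^+$ and $f+t(-a)^+$ have minimum $f$ and maximum $f+(s+t)a^+-ta$. Thus $\Delta_{sa}+\Delta_{ta}=\Delta_{(s+t)a}$, and continuity gives the first identity.

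The second identity is the classical shearing of a parallelogram by cutting it into two triangles. Put $g=\max(0,a,a+b)$ and $h=\max(0,b,a+b)$. Then
$$\begin{aligned}
g\vee h&=a^++b^+,& g\wedge h&=(a+b)^+,\\
g\vee(h+a)&=a^++(a+b)^+,\qquad& g\wedge(h+a)&=a+b^+.
\end{aligned}$$
For the two minima, use $\min(a,b)\le\max(0,a+b)$ and $\min(0,2a+b)\le\max(a,a+b)$. Computing $\mu(f+g)+\mu(f+h)$ from each line gives
$$\mu(f+a^++b^+)+\mu(f+(a+b)^+)=\mu(f+a^++(a+b)^+)+\mu(f+b^+).$$
This says $(\Delta_a\mu)(f+b^+)=(\Delta_a\mu)(f+(a+b)^+)$, as required.

If the gradients are dependent, choose $A$ so that $a_1'$ is constant. ∎

For $t_1,\dots,t_N\ge0$, Lemma 1 gives
$$\mu\Big(f+\sum_jt_ja_j^+\Big)=\Big(\prod_j(1+t_j\Delta_{a_j})\,\mu\Big)(f),\tag{2}$$
and shows that this is a polynomial of degree at most $n$ in the $t_j$. We will use that a pointwise limit of polynomials of degree at most $n$ on an orthant is again such a polynomial, and that the coefficients converge.

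**Lemma 2.** *Let $\mu\in\mathcal V$.*

1. *If $\mu$ vanishes on all finite sums of hinges, then $\mu=0$.*
2. *We have $\mu=\mu_0+\dots+\mu_n$ with $\mu_k\in\mathcal V_k$. The $\mu_k$ depend linearly on $\mu$, and they are invariant if $\mu$ is.*

*Proof.* First, convex polynomials are dense in $\mathcal C$. It suffices to approximate a smooth $f$ with $D^2f>0$ on a ball $B_r$. By Weierstrass approximation in $C^2(B_{2r})$, choose a polynomial $p$ close to $f$ with $D^2p>0$ on $B_{2r}$. The Hessian of $(|x|/2r)^{2N}$ is at least $2N(2r)^{-2}(|x|/2r)^{2N-2}I$, which dominates $-D^2p$ outside $B_{2r}$ for large $N$. So $p+(|x|/2r)^{2N}$ is convex for large $N$, and it tends to $p$ uniformly on $B_r$.

Let $\mathcal Z\subset\mathcal C$ be the closure of the cone of functions $a_0+a_1^++\dots+a_N^+$. By piecewise linear interpolation, $\mathcal Z$ contains every convex function of a single linear form $\ell$. The powers $\ell^j=(\ell^+)^j+(-1)^j((-\ell)^+)^j$, $j\ge1$, span the polynomials together with the constants. Hence every polynomial is a difference of two elements of $\mathcal Z$.

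Let $p=w-z$ be a convex polynomial, with $z,w\in\mathcal Z$. By (2) and passage to the limit, $Q(s,t)=\mu(sz+tw)$ is a polynomial of degree at most $n$ for $s,t\ge0$. Likewise, for fixed $t\ge0$, the function $s\mapsto\mu(tp+sz)$ is a polynomial on $[0,\infty)$. It equals $Q(s-t,t)$ for $s\ge t$, and hence also for $s=0$:
$$\mu(tp)=Q(-t,t).$$
Under the hypothesis of assertion 1 we have $Q=0$, so $\mu=0$ by density.

In general, density gives $\mu(tf)=\sum_{k=0}^nt^k\mu_k(f)$ for all $f\in\mathcal C$ and $t\ge0$. The coefficient $\mu_k$ is $k$-homogeneous. By interpolation, $\mu_k(f)$ is a fixed linear combination of $\mu(0),\mu(f),\dots,\mu(nf)$. This proves assertion 2. ∎

## 3. Uniqueness

For $t\ge0$ put $u_t(x)=(|x|-t)^+$. Put $q(x)=|x|^2/2$.

**Proposition 3.** *Let $1\le k\le n$, and let $\mu\in\mathcal V_k$ be invariant. If $\mu(u_t)=0$ for all $t\ge0$, then $\mu=0$.*

*Proof.* **Step 1: $\mu$ vanishes on radial convex functions.** By piecewise linear interpolation in $|x|$, it suffices to treat $f=c_0+\sum_{j=1}^Nc_ju_{t_j}$ with $t_1<\dots<t_N$ and $c_1,\dots,c_N\ge0$. Let $\gamma$ be the value of $f$ at $|x|=t_N$, and put $g=\gamma+(c_1+\dots+c_{N-1})u_{t_N}$. Then
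$$f\vee g=\gamma+(c_1+\dots+c_N)u_{t_N},\qquad f\wedge g=f-c_Nu_{t_N}.$$
By homogeneity, $\mu$ vanishes on $g$ and on $f\vee g$. So $\mu(f)=\mu(f-c_Nu_{t_N})$, and induction on $N$ gives $\mu(f)=\mu(c_0)=0$.

**Step 2: $(\Delta_a\mu)(q)=0$ for every affine $a$.** The average $h=\int_{\mathrm{SO}(n)}a^+\circ\vartheta\,d\vartheta$ is radial. It is a limit of convex combinations $z=\sum_jc_j(a\circ\vartheta_j)^+$. By (2) and invariance, the coefficient of $s$ in the polynomial $\mu(q+sz)$ is
$$\sum_jc_j(\Delta_{a\circ\vartheta_j}\mu)(q)=(\Delta_a\mu)(q).$$
As $z\to h$, these polynomials tend to $\mu(q+sh)$, which is zero by Step 1.

**Step 3: one function determines $\mu$.** Put $[a_1,\dots,a_k]=(\Delta_{a_1}\cdots\Delta_{a_k}\mu)(0)$. By homogeneity, (2) with $f=0$ has only terms of degree $k$:
$$\mu\Big(\sum_jt_ja_j^+\Big)=\sum_{j_1<\dots<j_k}t_{j_1}\cdots t_{j_k}\,[a_{j_1},\dots,a_{j_k}].\tag{3}$$
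Define the continuous function $\phi(t)=[x_1-t,x_2,\dots,x_k]$ for $t\ge0$.

It has compact support. Otherwise, take $t_j\to\infty$ with $\phi(t_j)\ne0$, and put $\lambda_j=j/|\phi(t_j)|$. The functions $\lambda_j(x_1-t_j)^++x_2^++\dots+x_k^+$ converge in $\mathcal C$, yet by (3) their values under $\mu$ are $\pm j$. This contradicts continuity.

For orthonormal $v_1,\dots,v_k$ and $y\in\mathbb R^k$ we have
$$[\langle v_1,x\rangle-y_1,\dots,\langle v_k,x\rangle-y_k]=\phi(|y|).\tag{4}$$
Indeed, Lemma 1 with an orthogonal matrix $A$ reduces this to the case $y=(|y|,0,\dots,0)$. A rotation then takes the $v_j$ to the first $k$ coordinate vectors. If $k=n$, we may first have to replace $v_n$ by $-v_n$, which is allowed because $y_n=0$.

By Lemma 1 and Gram–Schmidt, every bracket is zero or a multiple of one of the form (4). So by (3) and Lemma 2, it remains to prove $\phi=0$.

**Step 4: $\phi=0$.** Let $G_N=\frac1N\mathbb Z\cap[-N,N]$ and
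$$q_N=\frac1N\sum_{j=1}^n\sum_{y\in G_N}(x_j-y)^+.$$
Replacing $(x_j-y)^+$ by $(y-x_j)^+$ for $y<0$ changes $q_N$ by an affine function, and turns it into a Riemann sum converging to $q$. By Step 2, $(\Delta_{x_1-t}\mu)(q_N)\to0$ for each $t\in\mathbb R$.

Now expand this quantity by (3). Brackets in which a coordinate occurs twice vanish by Lemma 1, and the others are given by (4). Thus
$$(\Delta_{x_1-t}\mu)(q_N)=\binom{n-1}{k-1}N^{1-k}\sum_{y\in G_N^{k-1}}\phi\big(\sqrt{t^2+|y|^2}\big).$$
Letting $N\to\infty$ gives
$$\int_{\mathbb R^{k-1}}\phi\big(\sqrt{t^2+|y|^2}\big)\,dy=0\qquad(t\in\mathbb R).$$
For $k=1$ this reads $\phi(|t|)=0$. In general it shows that the Fourier transform of $\phi(|\cdot|)\in C_c(\mathbb R^k)$ vanishes on the first coordinate axis. That transform is radial, so it is zero. Hence $\phi=0$. ∎

## 4. Hessian measures and monotonicity

The next lemma is standard [8, 14, 15]. We include a proof for completeness.

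**Lemma 4.** *For $f\in\mathcal C$ there are nonnegative Radon measures $\Phi_0(f),\dots,\Phi_n(f)$ with*
$$\operatorname{vol}\{x+sy:\ x\in E,\ y\in\partial f(x)\}=\sum_{k=0}^ns^k\,\Phi_k(f,E)\tag{5}$$
*for $s\ge0$ and bounded Borel sets $E$. If $f\in C^2$, then $d\Phi_k(f)=[D^2f]_k\,dx$. For $\beta\in C_c(\mathbb R^n)$, the functional $f\mapsto\int\beta\,d\Phi_k(f)$ lies in $\mathcal V_k$, and it is invariant if $\beta$ is radial.*

*Proof.* Let $p_f(z)$ be the unique minimiser of $F=f+\frac12|\cdot-z|^2$. Thus $p_f$ is continuous, and $p_f(z)=x$ if and only if $z\in x+\partial f(x)$. Put $P(f)=\int\beta(p_f(z))\,dz$. We claim that $P\in\mathcal V$.

Adding an affine function to $f$ only translates $z$. If $f_j\to f$, then $p_{f_j}\to p_f$ pointwise, and the subgradients of the $f_j$ are uniformly bounded on $\operatorname{supp}\beta$. So $P$ is continuous by dominated convergence.

Suppose $f\wedge g$ is convex, and put $G=g+\frac12|\cdot-z|^2$. Let $x,y$ minimise $F,G$ respectively, say with $F(x)\le G(y)$. Then $x$ minimises $F\wedge G$. If $F(y)>G(y)$, then $y$ is a local minimiser of the strictly convex function $F\wedge G$, so $y=x$, a contradiction. Hence $F(y)\le G(y)$, and $y$ minimises $F\vee G$. So the valuation identity holds for the integrand of $P$.

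Thus $P\in\mathcal V$, and $P$ is invariant if $\beta$ is radial. Let $P_k$ be its components from Lemma 2. For $f\in C^2$, the substitution $z=x+s\nabla f(x)$ gives $P(sf)=\int\beta\det(I+sD^2f)\,dx$, so $P_k(f)=\int\beta\,[D^2f]_k\,dx$. By approximation, $\beta\mapsto P_k(f)$ is a positive linear functional for every $f\in\mathcal C$. Let $\Phi_k(f)$ be the measure representing it. Both sides of (5) are then the image of Lebesgue measure under $p_{sf}$. ∎

**Lemma 5.** *For $1\le k\le n$ and $f\in\mathcal C$, the function $r\mapsto r^{k-n}\Phi_k(f,B_r)$ is nondecreasing on $(0,\infty)$.*

*Proof.* This is clear for $k=n$. Let $k<n$, and first let $f$ be smooth. Write the cofactor matrix of $I+sD^2f$ as $\sum_js^jT_j$. The rows of the cofactor matrix of a Jacobian are divergence free (Piola's identity), and $T_k$ is symmetric. Therefore $\operatorname{div}(T_kx)=\operatorname{tr}T_k$.

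In an eigenbasis of $D^2f$, the matrix $T_k$ is diagonal. Its $j$th entry is the sum of those monomials of $[D^2f]_k$ that omit the $j$th eigenvalue. Hence $\operatorname{tr}T_k=(n-k)[D^2f]_k$ and, by convexity, $T_k\le[D^2f]_kI$. The divergence theorem gives
$$(n-k)\,\Phi_k(f,B_r)=\int_{\partial B_r}\frac{\langle T_kx,x\rangle}{r}\le r\int_{\partial B_r}[D^2f]_k=r\,\frac{d}{dr}\Phi_k(f,B_r),$$
which is the claim.

For general $f$, take smooth convex $f_j\to f$. By weak convergence, $\Phi_k(f_j,B_r)\to\Phi_k(f,B_r)$ for all but countably many $r$. Right continuity in $r$ finishes the proof. ∎

For fixed $1\le k\le n$, there is therefore a nonnegative Radon measure $\nu_f$ on $[0,\infty)$ with
$$\nu_f([0,r])=r^{k-n}\,\Phi_k(f,B_r)\qquad(r>0).$$

We record two consequences of (5) with $E=B_r$. First, the subgradients of $f$ on $B_r$ have length at most $2\|f\|_{r+1}$. For any $L>2\|f\|_{r+1}$ we thus have $s^k\Phi_k(f,B_r)\le\omega_n(r+sL)^n$. Taking $s=r/L$ and letting $L$ decrease gives
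$$\nu_f([0,r])\le2^{n+k}\omega_n\,\|f\|_{r+1}^k.\tag{6}$$
Second, for $f=u_t$ the set in (5) is $B_r$ if $r<t$, and $B_{r+s}$ if $r\ge t$. Comparing coefficients of $s^k$ gives
$$\nu_{u_t}=\kappa\,\delta_t,\qquad\text{where }\kappa=\omega_n\binom nk.\tag{7}$$

Finally, we invert the transform (1).

**Lemma 6.** *Let $1\le k\le n-1$. The map $\zeta\mapsto\alpha$ is a linear bijection $D^n_k\to C_c([0,\infty))$, and $\|\alpha\|_\infty\le\|\zeta\|\le2\|\alpha\|_\infty$. The function $\zeta$ vanishes on $(R,\infty)$ if and only if $\alpha$ does. Moreover, $C_c([0,\infty))\cap D^n_{k,R}$ is dense in $D^n_{k,R}$.*

*Proof.* Membership in $D^n_k$ says exactly that $\alpha$ and $\rho$ extend continuously to $0$ with $\alpha(0)=\rho(0)$. From (1) we get $(t^{-m}\rho)'=-mt^{-m-1}\alpha$. Hence
$$\rho(t)=mt^m\int_t^\infty\frac{\alpha(s)}{s^{m+1}}\,ds=\int_1^\infty\alpha(ts)\,\frac{m\,ds}{s^{m+1}},\qquad\zeta(t)=\frac{\alpha(t)-\rho(t)}{t^m}.\tag{8}$$
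Conversely, given $\alpha\in C_c([0,\infty))$, define $\rho$ and $\zeta$ by (8). Then $\rho'=-mt^{m-1}\zeta$, so (1) holds. The second integral in (8) is an average of values of $\alpha$. So $\|\rho\|_\infty\le\|\alpha\|_\infty$, and $\rho(t)\to\alpha(0)$ as $t\to0$. This proves everything except density.

If $\alpha$ is constant near $0$, then so is
$$\zeta(t)=m\int_t^\infty\frac{\alpha(t)-\alpha(s)}{s^{m+1}}\,ds.$$
Such $\alpha$ are uniformly dense among the continuous functions vanishing on $(R,\infty)$. ∎

## 5. Proof of the theorem

For $1\le k\le n$ and $\alpha\in C_c([0,\infty))$, put
$$W_\alpha(f)=\int_{[0,\infty)}\alpha\,d\nu_f.$$
For $k=n$ this is $\int\alpha(|x|)\,d\Phi_n(f,x)$, an invariant element of $\mathcal V_n$ by Lemma 4.

**Part (a).** Let $\zeta\in D^n_{k,R}$, with $\alpha$ and $\rho$ as in (1). The image of $\Phi_k(f)$ under $x\mapsto|x|$ has distribution function $r^m\nu_f([0,r])$. So it has no atom at $0$, and it equals
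$$r^m\,d\nu_f(r)+mr^{m-1}\nu_f([0,r])\,dr.$$
Applying Fubini's theorem to the second term, we obtain
$$\begin{aligned}
\int_{|x|>\varepsilon}\zeta(|x|)\,d\Phi_k(f,x)
&=\int_{(\varepsilon,\infty)}t^m\zeta(t)\,d\nu_f(t)+\int_{[0,\infty)}\rho(\max(t,\varepsilon))\,d\nu_f(t)\\
&=W_\alpha(f)+\int_{[0,\varepsilon]}\big(\rho(\varepsilon)-\alpha(t)\big)\,d\nu_f(t).
\end{aligned}$$
Since $\rho(0)=\alpha(0)$, the last integral tends to $0$ with $\varepsilon$. By (6), it does so uniformly on compact subsets of $\mathcal C$. Thus $V_\zeta$ exists and equals $W_\alpha$, and
$$|V_\zeta(f)|\le2^{n+k}\omega_n\,\|f\|_{R+1}^k\,\|\zeta\|.\tag{9}$$

By dominated convergence, $V_\zeta(f)=\int\zeta(|x|)\,d\Phi_k(f,x)$ whenever this integral converges absolutely. That is so if $\zeta\in C_c([0,\infty))$, and then $V_\zeta$ is an invariant element of $\mathcal V_k$ by Lemma 4. By (9) and Lemma 6, every $V_\zeta$ is a locally uniform limit of such valuations, and so is one itself.

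The integral also converges absolutely if $f\in C^2$, because $\zeta(|x|)=O(|x|^{-m})$ and $m<n$. This gives the formula for $C^2$ functions. Since these are dense in $\mathcal C$, the formula determines $V_\zeta$.

**Parts (b) and (d).** Let $1\le k\le n$, and let $\mu\in\mathcal V_k$ be invariant. By (7), $W_\alpha(u_t)=\kappa\alpha(t)$. So the only $\alpha$ for which $\mu=W_\alpha$ can hold is the continuous function
$$\alpha(t)=\mu(u_t)/\kappa.$$
This function has compact support. Otherwise there would be $t_j\to\infty$ and $\lambda_j>0$ with $|\mu(\lambda_ju_{t_j})|=1$, although $\lambda_ju_{t_j}\to0$ in $\mathcal C$.

Now $\mu-W_\alpha$ is an invariant element of $\mathcal V_k$; for $k<n$ this uses Lemma 6 and part (a). It vanishes on every $u_t$, so $\mu=W_\alpha$ by Proposition 3. With Lemma 6 this proves (b), and it also proves the assertion about $\mathcal V_n$. The rest of (d) follows from Lemma 2 and the fact that $\mu(f)=\mu(0)$ for $\mu\in\mathcal V_0$.

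**Part (c).** By (5), the restriction of $\nu_f$ to $[0,R]$ depends only on $f$ near $B_R$. So $V_\zeta$ is supported in $B_R$ when $\zeta\in D^n_{k,R}$. Conversely, if $V_\zeta$ is supported in $B_R$, then $\kappa\alpha(t)=V_\zeta(u_t)=V_\zeta(0)=0$ for $t>R$, so $\zeta\in D^n_{k,R}$. By (b), the map in (c) is a linear bijection.

It is continuous by (9). Its inverse is continuous because
$$\|\zeta\|\le2\|\alpha\|_\infty=\frac2\kappa\,\sup_{0\le t\le R}|V_\zeta(u_t)|$$
and $\{u_t:0\le t\le R\}$ is compact in $\mathcal C$. The continuous extension is unique by the density statement in Lemma 6. ∎

**Remark (smooth valuations).** The classification of smooth invariant valuations [9, Theorem 1.3] is an input to the proofs in [7, 9]. Here it is a consequence. On smooth $f$, a smooth valuation has the form $\int P(x,D^2f(x))\,dx$, where $P(x,\cdot)$ is a polynomial with coefficients in $C_c^\infty(\mathbb R^n)$. If it is invariant and of degree $k\ge1$, it also equals $\int\zeta(|x|)[D^2f]_k\,dx$ by the theorem. Differentiating both expressions at $q$ in a direction $g\in C_c^\infty(\mathbb R^n)$ gives
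$$\binom{n-1}{k-1}\int\zeta(|x|)\operatorname{tr}D^2g\,dx=\int\sum_{i,j}b_{ij}\,\partial_i\partial_jg\,dx$$
with smooth $b_{ij}$. So the distributional Laplacian of $\zeta(|x|)$ is smooth, and $\zeta(|x|)$ extends smoothly to $\mathbb R^n$ by elliptic regularity. A smooth even function of $t$ is a smooth function of $t^2$ [16]. Hence $\zeta(t)=\varphi(t^2)$ with $\varphi\in C_c^\infty([0,\infty))$.
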